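# Propagation front of correlations in a strongly interacting Bose gas in two and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quench of a bosonic Mott insulator on a hypercubic lattice of dimension $D\ge2$. At leading order in $J/U$ we obtain the density, parity and one-body correlations exactly, including the constraint that a doublon and a holon cannot share a site. We prove an error bound for the untruncated Bose–Hubbard model that is uniform in the system size and covers times up to $(U/J)^{2/D}\hbar/J$, apart from logarithms. The correlations fill an expanding cube. On its faces, edges and corners, the front is a product of Airy functions weighted by the inverse lattice Green function. The fastest signal, at the corners, decays as $t^{-2D/3}$ for $D\ge3$ and as $t^{-4/3}/\ln^2t$ on the square lattice. Theories of unconstrained bosons give a different exponent and place a node at the maximum of this signal.

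## I. Introduction

Cold atoms in optical lattices allow one to watch correlations being built in an isolated quantum system. In spin models, the speed of this process is limited by the bound of Lieb and Robinson [1]. After a quench the correlations typically travel as a front, carried by pairs of quasiparticles [2,3]. Such a front has been observed in a one-dimensional Mott insulator [4].

Barmettler, Poletti, Cheneau and Kollath [5] gave an analytical theory of this front. They kept three states per site, fermionized the doublons and holons, and relaxed the remaining constraint. They found an Airy profile whose velocity approaches its limit with the power $-2/3$ of the distance, and checked their approximations numerically. Later studies of the chain resolved the inner structure of the front [6] and its faster decay at intermediate interactions [7].

Fermionization is special to one dimension. Its natural substitute, unconstrained bosons [8], was shown in Ref. [5] to fail in the chain even for $U\gg J$. In higher dimensions, the anisotropic velocities have been obtained from an expansion in the inverse coordination number [9], variational Monte Carlo [10] and approximate strong-coupling equations [11]. They have also been studied experimentally [12] and with tensor networks, at distances of up to three sites [13]. Rigorous light cones for bosons [14,15] give upper bounds only. To our knowledge, the shape and height of the front have not been determined for any $D\ge2$.

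Here we determine them at strong coupling, with controlled errors. We start from the one-pair wave function of Ref. [5], treat its constraint exactly in every dimension, and prove that it describes the full many-body problem in a growing time window.

Section II defines the model and Sec. III solves the pair problem. Section IV gives the correlations and their accuracy, Sec. V analyzes the front, and Sec. VI concludes. The error bound is proved in the Appendix.

## II. Bosonic atoms on a hypercubic lattice

We consider a periodic lattice of side $L$ at integer filling $\bar n\ge1$, in units $\hbar=J=1$. With $\delta n_x=a_x^\dagger a_x-\bar n$, the Hamiltonian is

$$
H=UQ-T,\qquad Q=\tfrac12\sum_x\delta n_x^2,\qquad T=\sum_{\langle xy\rangle}(a_x^\dagger a_y+\text{h.c.}).\tag{1}
$$

The system starts in the Fock state $\Omega$ with $\bar n$ atoms on each site. We use the abbreviations

$$
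\varepsilon=J/U,\qquad g=\bar n(\bar n+1),\qquad z=2(2\bar n+1)t .
$$

For $d\neq0$ we study the density correlation $C_d=\langle\delta n_0\delta n_d\rangle$, the connected correlation $S_d$ of the parities $(-1)^{\delta n_x}$, and the one-body correlation $C^{(1)}_d=\langle a_0^\dagger a_d\rangle$. Constants $C,c>0$ may change from line to line and do not depend on $\varepsilon$, $t$ or $L$.

## III. Constrained-pair approach

### A. Doublon–holon representation

The states with $Q=1$ contain one doublon and one holon. Let $|x,y\rangle$ have the doublon at $x$ and the holon at $y$, and set $|f\rangle=\sum_x\sum_{d\ne0}f_d|x+d,x\rangle$. Then $T\Omega=\sqrt g\,|e\rangle$, where $e_d=1$ on the $2D$ neighbors of the origin and $e_d=0$ elsewhere.

Let $\hat E$ be half the adjacency matrix of $\mathbb Z^D$, with dispersion $E(k)=\sum_i\cos k_i$. Let $\hat E'$ be its restriction to $d\ne0$. The doublon hops with amplitude $\bar n+1$ and the holon with amplitude $\bar n$, so the block of $T$ within $Q=1$ acts on $f$ as $2(2\bar n+1)\hat E'$. First-order perturbation theory, as in Ref. [5], suggests the wave function

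$$
\psi^0=\Omega+\varepsilon\sqrt g\,|A\rangle,\qquad A_d=e_d-e^{-iUt}\varphi_d(z),\qquad \varphi(z)=e^{iz\hat E'}e .\tag{2}
$$

Its accuracy is established in Sec. IV.

### B. Exact solution with the constraint

The excluded site is a single-site scatterer, which can be handled with the lattice Green function [16]. Extend $\varphi$ by $\varphi_0=0$ and put $\sigma(z)=\frac14\sum_de_d\varphi_d(z)$. Then $\partial_z\varphi=i\hat E\varphi-2i\sigma\delta_0$, or in momentum space

$$
\varphi(k,z)=e^{izE(k)}\Big[2E(k)-2i\int_0^ze^{-isE(k)}\sigma(s)\,ds\Big].\tag{3}
$$

The free propagator from $0$ to $d$ is $i^{|d|_1}B_d(z)$, where $B_d=\prod_i\mathcal J_{|d_i|}$ is a product of Bessel functions. For $\operatorname{Re}p>0$ define

$$
G(p)=\int_0^\infty e^{-ps}\mathcal J_0(s)^D\,ds=\int\frac{d^Dk}{(2\pi)^D}\frac1{p-iE(k)},\qquad \Sigma(p)=\frac1{G(p)}-p .\tag{4}
$$

We denote Laplace transforms in $z$ by a tilde. Equation (3) gives $\tilde\varphi(k,p)=(2E-2i\tilde\sigma)/(p-iE)$. The constraint $\varphi_0=0$ says that the $k$ integral of this expression vanishes, which fixes $\tilde\sigma=\Sigma$. Hence

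$$
\tilde\varphi(k,p)=2i-\frac{2i}{G(p)\,[p-iE(k)]} .
$$

The constant contributes only at $d=0$. For $d\ne0$ we obtain

$$
\varphi_d=2\,i^{|d|_1-1}F_d,\qquad \tilde F_d(p)=\frac{\tilde B_d(p)}{G(p)} .\tag{5}
$$

Equivalently, the real function $F_d$ is the unique solution of

$$
\prod_{i=1}^D\mathcal J_{|d_i|}(z)=\int_0^zF_d(z-s)\,\mathcal J_0(s)^D\,ds .\tag{6}
$$

This is a renewal equation of the type used for the first detection of quantum walks [17]. For $D=1$ it gives $F_d=|d|\mathcal J_{|d|}(z)/z$, the amplitude found by fermionization in Ref. [5].

Conjugating $\hat E'$ with $e^{\pm\kappa d_i}$ produces an anti-Hermitian part of norm at most $\sinh\kappa$. Therefore, for every $\kappa>0$,

$$
|\varphi_d(z)|\le\sqrt{2D}\,\exp\big[-\kappa(|d|_\infty-1)+z\sinh\kappa\big].\tag{7}
$$

The amplitude is thus exponentially small outside the cube $|d|_\infty\le z$.

### C. Properties of the Green function

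We will use the following fact: *for $D\ge2$, $\Sigma$ extends to a bounded, uniformly continuous function on $\operatorname{Re}p\ge0$, and it is $O(1/|p|)$ at infinity.*

For $D\ge3$, the function $\mathcal J_0^D$ is integrable, so $G$ is continuous on the closed half-plane. For $D=2$ we insert $\mathcal J_0^2=(1+\sin2s)/(\pi s)+O(s^{-2})$ in Eq. (4). This shows that $G$ is continuous except for logarithmic divergences at $p=0,\pm2i$, where $1/G$ vanishes continuously. In particular,

$$
G(p)=\pi^{-1}\ln(1/p)+O(1)\qquad(D=2,\ p\to0).\tag{8}
$$

Moreover, $G$ has no zeros:

- For $\operatorname{Re}p>0$ its real part is positive.
- For $p=i\omega$ with $|\omega|<D$, its real part is $\pi\varrho(\omega)>0$, where $\varrho$ is the density of states of $E(k)$.
- For $|\omega|\ge D$, the quantity $\omega-E(k)$ has a fixed sign.

Finally, $G=1/p+O(p^{-3})$ at infinity, which completes the argument.

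## IV. Quench dynamics

### A. Correlation functions and their accuracy

Define

$$
\lambda=\ln(1/\varepsilon),\qquad \eta=\varepsilon\,(1+t)^{D/2}\lambda^{D+8}.\tag{9}
$$

**Theorem 1.** *Let $D\ge2$ and $\bar n\ge1$. There are $\varepsilon_0$ and $C$, depending only on $D$ and $\bar n$, such that the following holds whenever $\varepsilon\le\varepsilon_0$, $\eta\le1$ and $L\ge10\lceil\lambda^2(1+t)\rceil$, including the limit $L\to\infty$. For $d\ne0$,*

$$
C_d=-2g\varepsilon^2|A_d|^2+r_d,\qquad |r_d|\le C\varepsilon^2\eta\,(|A_d|+\eta),\qquad\sum_{d\ne0}|r_d|\le C\varepsilon^2\eta .\tag{10}
$$

*The same statement holds with $-S_d/4$ in place of $C_d$. In addition, $|C_d^{(1)}-2g\varepsilon\operatorname{Re}A_d|\le C\varepsilon\eta$.*

The theorem concerns the Hamiltonian (1) itself, with no cutoff on the occupations. Its proof is in the Appendix. Beyond nearest neighbors, and within the stated errors, it gives

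$$
C_d\simeq-\frac{S_d}{4}\simeq-8g\varepsilon^2F_d(z)^2,\qquad C_d^{(1)}\simeq4g\varepsilon F_d(z)\sin\Big(Ut-\frac\pi2|d|_1\Big).\tag{11}
$$

One amplitude therefore determines both the parity signal of a quantum gas microscope and the envelope of the one-body correlation.

### B. Comparison with unconstrained bosons

Dropping the constraint replaces $\hat E'$ by $\hat E$. At leading order in $\varepsilon$, this reproduces the Holstein–Primakov approximation discussed in Ref. [5] and the first-order one-body correlation of Ref. [9].

The pair amplitude then becomes $2E(k)e^{izE(k)}$, so that $F_d$ is replaced by $B_d'$. In Eq. (5), the factor $1/G(p)=p+\Sigma(p)$ is replaced by $p$. The omitted term $\Sigma$ does not depend on $J/U$, so this error survives at arbitrarily strong interactions in every dimension.

## V. How the pairs build the propagation front

### A. Momentum distribution and interior of the cube

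**Theorem 2.** *Let $f$ be bounded and continuous. In the setting of Theorem 1, as $t\to\infty$ with $\eta\to0$,*

$$
\frac1{\varepsilon^2}\sum_{d\ne0}f(d/z)\,C_d\longrightarrow-4g\left[Df(0)+2\int\frac{d^Dk}{(2\pi)^D}\frac{f(\sin k_1,\dots,\sin k_D)}{|G(iE(k))|^2}\right].\tag{12}
$$

*Proof.* By Sec. III C and the Paley–Wiener theorem, $\sigma\in L^2$. Its Fourier transform $\Sigma(iE)$ lies in $L^4$. By the theorem of M. Riesz, the truncated integral in Eq. (3) converges to $\Sigma(iE)$ in $L^4(dE)$.

Since $\mathcal J_0^D\in L^2$, we also have $\varrho\in L^2$. Hölder's inequality then gives

$$
e^{-izE}\varphi(k,z)\to2E-2i\Sigma(iE)=-2i/G(iE)\qquad\text{in }L^2(d^Dk).
$$

The pair therefore evolves freely at long times. For free evolution, $d/z$ is asymptotically distributed as the group velocity $-\nabla E(k)$. Also $\varphi_d\to0$ at fixed $d$, so the term $e_d$ in Eq. (2) contributes $2Df(0)$ to $\sum_df(d/z)|A_d|^2$. The summed bound in Eq. (10) completes the proof. ∎

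Pairs are thus emitted with momentum weight $4/|G(iE)|^2$. In the chain this is the known weight $4\sin^2k$. Unconstrained bosons give $4E(k)^2$ instead, which vanishes at the fastest momenta $k_i=\pm\pi/2$.

### B. Shape of the front

By symmetry we take all $d_i\ge0$. Consider a point of the boundary of the cube where $m\ge1$ coordinates are close to $z$. Thus $m=1$ is a face and $m=D$ is a corner. We write

$$
d_i=z+\xi_i(z/2)^{1/3}\quad(i\le m),\qquad d_j\le u_*z\quad(j>m),
$$

with bounded $\xi_i$ and a fixed $u_*<1$. For $j>m$ let

$$
\omega_j=\sqrt{1-d_j^2/z^2},\qquad\theta_j=z\omega_j-d_j\arccos(d_j/z)-\pi/4 .
$$

**Theorem 3.** *Let $D\ge2$. As $z\to\infty$, uniformly in such $d$,*

$$
F_d=\Big(\frac2z\Big)^{m/3}(2\pi z)^{-(D-m)/2}\Big[\Phi\prod_{i\le m}\operatorname{Ai}(\xi_i)+o(1)\Big],\qquad
\Phi=\prod_{j>m}\omega_j^{-1/2}\sum_{\alpha\in\{\pm1\}^{D-m}}\frac{e^{i\alpha\cdot\theta}}{G(i\alpha\cdot\omega)} .\tag{13}
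$$

*At a corner, $\Phi=1/G(0)$. This vanishes for $D=2$, and in that case*

$$
F_d=\Big(\frac2z\Big)^{2/3}\frac{3\pi}{\ln z}\,\big[\operatorname{Ai}(\xi_1)\operatorname{Ai}(\xi_2)+o(1)\big].\tag{14}
$$

*Proof.* Let $\ell=z^{1/3}$ and $N=z^{-m/3-(D-m)/2}$. Set $b(y)=e^{-y/\ell}B_d(z+y)$ for $y>-z$, and $b=0$ otherwise. Since $B_d(0)=0$, the function $b$ lies in the Sobolev space $H^1$. Inverting Eq. (5) along $\operatorname{Re}p=1/\ell$ gives

$$
F_d(z)=B_d'(z)+\int\frac{ds}{2\pi}\,\Sigma(\ell^{-1}+is)\,\hat b(s),\tag{15}
$$

where $\hat b$ is the Fourier transform. The integral is bounded by $C\|b\|_{H^1}$.

We first remove the region $|y|>\sqrt z$. For positive $y$, the weight $e^{-y/\ell}$ is small. For negative $y$, we apply the contour bound $|\mathcal J_\nu(u)|\le e^{-\kappa\nu+u\sinh\kappa}$, with $\kappa=2/\ell$, to $\mathcal J_{d_1}$ and to its derivative. This gives $|b|+|b'|\le Ce^{-|y|/\ell}$. A smooth cutoff to $|y|\le2\sqrt z$ therefore changes Eq. (15) by less than any power of $1/z$.

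In the remaining region put $x=y/\ell$. For $i\le m$, the uniform Airy approximation [18] gives

$$
|\mathcal J_{d_i}(z+y)|+\ell\,|\mathcal J'_{d_i}(z+y)|\le C\ell^{-1}(1+|x|)\,e^{-2\max(-x,0)} .
$$

For $j>m$, write $\mathcal J_{d_j}(z+y)=\sum_\pm e^{\pm i\omega_jy}h_j^\pm(y)$, where the two terms are halves of the two Hankel functions. The Debye approximation is uniform away from the turning point [18] and gives

$$
|h_j^\pm|+\ell\,|\partial_yh_j^\pm|\le Cz^{-1/2}(1+|x|),\qquad h_j^\pm(0)=(2\pi z\omega_j)^{-1/2}\big[e^{\pm i\theta_j}+o(1)\big].
$$

After the cutoff we can thus write

$$
b(y)=N\sum_\alpha e^{i\alpha\cdot\omega y}w_\alpha(y/\ell),\qquad|w_\alpha|+|w_\alpha'|\le C(1+|x|)^De^{-|x|}.
$$

In particular, the $w_\alpha$ are bounded in $H^1$ uniformly in $z$. Inserting this in Eq. (15) yields

$$
\frac{F_d}N=\sum_\alpha\left\{\frac{w_\alpha(0)}{G(i\alpha\cdot\omega)}+\int\frac{ds}{2\pi}\Delta_\alpha(s)\hat w_\alpha(s)\right\}+O(\ell^{-1}),
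$$

with $\Delta_\alpha(s)=\Sigma\big(i\alpha\cdot\omega+(1+is)/\ell\big)-\Sigma(i\alpha\cdot\omega)$.

By Cauchy–Schwarz, each integral is at most $C\big(\int|\Delta_\alpha|^2(1+s^2)^{-1}ds\big)^{1/2}$. This tends to zero because $\Sigma$ is bounded and uniformly continuous. Evaluating $w_\alpha(0)$ with $\mathcal J_{d_i}(z)=(2/z)^{1/3}[\operatorname{Ai}(\xi_i)+o(1)]$ proves Eq. (13).

For $D=m=2$ there is a single term, with $\Delta(s)=\Sigma((1+is)/\ell)$. By Eq. (8), $\Delta(s)\ln\ell\to\pi$ for each $s$. Moreover $|\Delta(s)|\ln\ell\le C(1+|s|)^{1/4}$. This follows from Eq. (8) when $|s|\le\sqrt\ell$, and from the boundedness of $\Sigma$ otherwise.

Cauchy–Schwarz and dominated convergence, applied to $\Delta\ln\ell-\pi$, now give $F_d\ln\ell/N=\pi w(0)+o(1)$. This is Eq. (14). ∎

These asymptotics carry over to the Bose–Hubbard model throughout the window

$$
1\ll t\le(U/J)^{1/D}.\tag{16}
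$$

Indeed, in this window $\eta\ln z/N\le C\varepsilon^{1/(6D)}\lambda^{D+9}\to0$. The pointwise error in Eq. (10) is then negligible compared with the height of the front.

### C. Square and cubic lattices

Combining Eqs. (11) and (14), the front on the diagonal of the square lattice is

$$
C_d\simeq-72\pi^2g\varepsilon^2\Big(\frac2z\Big)^{4/3}\frac{\operatorname{Ai}^2(\xi_1)\operatorname{Ai}^2(\xi_2)}{\ln^2z}.\tag{17}
$$

The logarithm appears because the fastest pairs have the van Hove energy $E=0$, where $G$ diverges. It is cut off by the width $z^{1/3}$ of the front. Related logarithms occur in two-dimensional first-detection problems [17].

Along an axis, $d=(d_1,0)$, the relevant energies are $E=\pm1$. In terms of the elliptic integral $K$ as a function of its modulus, $\pi G(i)=K(\sqrt3/2)-iK(1/2)$. Hence

$$
C_d\simeq-\frac{16g\varepsilon^2}{\pi z|G(i)|^2}\Big(\frac2z\Big)^{2/3}\operatorname{Ai}^2(\xi_1)\cos^2\Big(z-\frac\pi4-\arg G(i)\Big).\tag{18}
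$$

The axial front is modulated in time, because pairs with transverse momenta $0$ and $\pi$ arrive together and interfere.

On the body diagonal of the cubic lattice,

$$
C_d\simeq-\frac{32g\varepsilon^2}{G(0)^2z^2}\prod_{i=1}^3\operatorname{Ai}^2(\xi_i),\qquad G(0)=\frac{3\,\Gamma(1/3)^6}{2^{11/3}\pi^4}\approx0.896,\tag{19}
$$

where the value of $G(0)$ is classical [19]. The heights of the front scale as follows.

| Lattice | Face | Edge | Corner | Corner, unconstrained bosons |
|---|---|---|---|---|
| Square | $t^{-5/3}$ | – | $t^{-4/3}/\ln^2t$ | $t^{-2}$ |
| Cubic | $t^{-8/3}$ | $t^{-7/3}$ | $t^{-2}$ | $t^{-8/3}$ |

The last column follows from $B_d'\simeq-(2/z)^{(D+1)/3}\sum_i\partial_{\xi_i}\prod_j\operatorname{Ai}(\xi_j)$. At leading order this expression vanishes exactly where the true signal is largest.

Finally, we locate the peak along a ray with $m$ equal coordinates and the others zero, at times when $\Phi$ is not small. The function $\operatorname{Ai}^2$ is largest at $-z_0$, with $z_0\approx1.019$. Within the front region, the distance of the peak divided by the time is therefore

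$$
v_\infty\Big[1-2^{-1/3}z_0z^{-2/3}+o(z^{-2/3})\Big],\qquad v_\infty=2(2\bar n+1)\sqrt m\,J/\hbar .\tag{20}
$$

The limiting velocities agree with Ref. [9]. The exponent $2/3$ of Ref. [5] holds in every dimension, while the height of the front depends on dimension and direction.

## VI. Conclusions

We have extended the analytical theory of the correlation front from the chain to every hypercubic lattice, and replaced the truncation and fermionization approximations by an error bound. The doublon–holon constraint enters through the single factor $1/G$. It fixes the momentum distribution of the pairs, changes the decay exponent of the fastest signal, and produces a logarithmic suppression on the square lattice.

The results are asymptotic in $U/J$, and the constants have not been optimized. They do not describe $t\to\infty$ at fixed $U/J$, where collisions between different pairs should matter. Since Eq. (17) is approached only logarithmically, comparisons at short distances should use Eqs. (6) and (11) directly. These provide a benchmark without free parameters for simulations and experiments deep in the Mott regime.

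## Appendix: Proof of Theorem 1

We combine an occupation cutoff with a Lieb–Robinson bound, a strategy used in Ref. [14], and then apply a local Schrieffer–Wolff transformation [20]. Put $\tau=1+t$ and $R=\lceil\lambda^2\tau\rceil$. Distances are measured in the maximum norm. The assumption $\eta\le1$ gives

$$
\varepsilon^2\tau^D\le\lambda^{-2D-16},\qquad\tau\le1/\varepsilon .
$$

We consider the model on an arbitrary subgraph of the torus, with $V$ sites and the Fock initial state. For an integer $q\ge\bar n$, the *truncated model* is the restriction to $\delta n_x\le q$ for all $x$. Its state is denoted $\psi_q(t)$, and its hopping terms have norm at most $Cq$.

### 1. Occupation bounds

A hop on a pair of sites $\{x,y\}$ connects two configurations, at least one of which differs from $\Omega$ on these sites. Its amplitude is thus at most $C(Q_{xy}^{1/2}+Q_{xy}'^{1/2})$, where $Q_{xy}$ and $Q'_{xy}$ are the contributions of these sites to $Q$ before and after the hop.

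Let $X$ be a sum of hops over pairs, with bounded weights, in which each site belongs to a bounded number of pairs. Cauchy–Schwarz gives

$$
|\langle\phi',X\phi\rangle|\le C\sqrt V\big(\|Q^{1/2}\phi'\|\|\phi\|+\|\phi'\|\|Q^{1/2}\phi\|\big).\tag{A1}
$$

In particular, $\varepsilon|\langle\phi,X\phi\rangle|\le\frac12\langle\phi,Q\phi\rangle+C\varepsilon^2V\|\phi\|^2$.

**Energy bound.** In the truncated model a hop changes $Q$ by at most $3q$. Hence (A1) applies to $e^{sQ}Te^{-sQ}$ for $|s|\le2/q$. Let $h=Q-\varepsilon T$. For $0\le s\le1/q$, consider the vectors

$$
e^{sQ/2}e^{-sh}\phi\qquad\text{and}\qquad e^{2(1/q-s)Q}e^{sh}\Omega .
$$

They solve linear equations with generators $-Q/2+\varepsilon X$ and $-Q-\varepsilon X$, respectively, where each $X$ obeys (A1). Their norms therefore grow at a rate of at most $C\varepsilon^2V$. Writing $\psi_q(t)=e^{-h/q}e^{-iUht}e^{h/q}\Omega$, we obtain for all $t$

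$$
\|e^{Q/2q}\psi_q(t)\|\le e^{C\varepsilon^2V/q}.\tag{A2}
$$

**Particle bound.** Following the weighted-number method of Ref. [21], let

$$
M_s=e^{-c_1s/\tau}\sum_ye^{-|y-x|/\tau}\,a_y^\dagger a_y .
$$

Neighboring weights differ by a relative amount $O(1/\tau)$. The anti-Hermitian part of $e^{M_s}Te^{-M_s}$ is therefore bounded, as a quadratic form, by $CM_s/\tau$. For large $c_1$, the norm $\|e^{M_s}\psi_q(s)\|$ is then nonincreasing. For $s\le t$ it follows that

$$
\operatorname{Prob}(\delta n_x=q)\le e^{-cq+C\tau^D}.\tag{A3}
$$

### 2. Reduction to a small lattice

We use the Lieb–Robinson bound in the following form [22]. Suppose the nearest-neighbor terms have norm at most $Cq$, while the on-site terms are arbitrary. Deleting all sites farther than $r$ from the support of a one- or two-site operator $O$ then changes $O(t)$ in norm by at most $C\|O\|e^{Cqt-r}$.

We claim that on any subgraph, at all times up to $t$, the truncated model satisfies

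$$
\operatorname{Prob}(\delta n_x=q)\le Ce^{-cq}\quad\text{if}\quad q\ge C\tau^D\quad\text{or}\quad\varepsilon^2(q\tau)^D\le1 .\tag{A4}
$$

The first case is (A3). In the second, we restrict the dynamics to a box of radius $Cq\tau$ around $x$, at a cost $Ce^{-q}$. In this box $\varepsilon^2V\le C$, and $\delta n_x=q$ implies $Q\ge q^2/2$. The claim then follows from (A2).

The true and truncated Hamiltonians act differently on $\psi_q$ only through hops onto sites with $\delta n_x=q$. Under either condition in (A4), Duhamel's formula thus gives

$$
\|\psi(t)-\psi_q(t)\|\le CtVq\,e^{-cq}.\tag{A5}
$$

For $r\ge R$ and a large fixed $K$, choose

$$
q(r)=\begin{cases}\lceil K\ln(r/\varepsilon)\rceil,&r\le\varepsilon^{-10},\\ \lceil K(\tau^D+\ln r)\rceil,&r>\varepsilon^{-10}.\end{cases}
$$

For small $\varepsilon$, the first choice satisfies the second condition of (A4), and the second choice satisfies the first. In both cases $q(r)\tau/r$ is uniformly small.

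Let $O$ be any of the one- or two-site observables of Sec. II. We compare the dynamics on the neighborhoods of its support of radii $r$ and $2r$. Both have $O(r^D)$ sites, and on them $\|O\|\le Cr^{2D}$ at fixed atom number.

Truncate both systems at $q(r)$ using (A5), and apply the Lieb–Robinson bound. For large $K$, the two expectation values differ by at most $(\varepsilon/r)^{D+5}$. Summing over $r,2r,4r,\dots$ gives

$$
\big|\langle O\rangle_{\text{torus}}-\langle O\rangle_{r\text{-neighborhood}}\big|\le2(\varepsilon/r)^{D+5}\qquad(r\ge R).\tag{A6}
$$

This also proves that the limit $L\to\infty$ exists.

If $|d|_\infty\ge3R$, take $r=\lfloor|d|_\infty/3\rfloor$. The neighborhood consists of two uncoupled boxes, so all three correlations are $O((\varepsilon/|d|_\infty)^{D+5})$. By Eq. (7), $A_d$ is negligible as well.

If $|d|_\infty<3R$, Eq. (A6) lets us replace the lattice by the torus of side $10R$. The pair amplitudes on this torus and on $\mathbb Z^D$ have the same Taylor coefficients in $z$ below order $R$. They therefore differ by at most $e^{-R}$ in $\ell^1$.

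By (A5), we may finally truncate at $q=q(R)\le C\lambda$. All errors made so far are $O(\varepsilon^4)$, even after summing over $d$. From now on $V=(10R)^D$, so that

$$
t\le\sqrt V,\qquad\zeta:=\varepsilon\sqrt V\le C\eta\lambda^{-8}.
$$

### 3. The wave function

For a number-conserving operator $Y$, put $Y_\theta=e^{i\theta Q}Ye^{-i\theta Q}$ and

$$
\mathcal PY=\int_0^{2\pi}\frac{d\theta}{2\pi}\,Y_\theta,\qquad\mathcal IY=\int_0^{2\pi}\frac{d\theta}{2\pi}\,i(\theta-\pi)\,Y_\theta .
$$

Such an operator changes $Q$ by integers, so $[Q,\mathcal PY]=0$ and $[Q,\mathcal IY]=Y-\mathcal PY$. Both maps preserve supports and increase norms by at most a constant factor.

Let $W=\sum_{k=1}^3\varepsilon^kW_k$. For $k\le3$, the coefficient of $\varepsilon^k$ in $e^Whe^{-W}$ is $Y_k-[Q,W_k]$. Here $Y_1=-T$, and $Y_k$ involves only $W_1,\dots,W_{k-1}$. We choose $W_k=\mathcal IY_k$, which is anti-Hermitian, and set $Z_k=\mathcal PY_k$.

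By induction, $W_k$, $Z_k$ and $[Q,W_k]$ are sums of $O(V)$ finite-range terms of norm $O(q^k)$. Taylor's formula, whose remainder is a unitarily conjugated nested commutator, gives

$$
\Big\|e^Whe^{-W}-Q-\sum_{k=1}^3\varepsilon^kZ_k\Big\|\le CV(\varepsilon q)^4 .
$$

Dropping this remainder changes the evolution operator by at most $Cq^4\varepsilon^3tV\le Cq^4\zeta^2$.

We need two estimates for a sum $X=\sum_xX_x$ of finite-range terms of norm at most $a$. Both apply to a state $\phi$ with a bounded number of sites on which $\delta n\ne0$. Let $\pi_x$ project onto the complement of the Fock state on the support of $X_x$, so that $\sum_x\|\pi_x\phi\|^2\le C\|\phi\|^2$. The vector $X\phi$ again has a bounded number of excited sites.

1. If $\langle\Omega,X_x\Omega\rangle=0$, then $X_x=X_x\pi_x+\pi_xX_x(1-\pi_x)$. Cauchy–Schwarz gives $\|X\phi\|\le Ca\sqrt V\|\phi\|$.
2. If $X_x=\pi_xX_x\pi_x$, the same argument gives $\|X\phi\|\le Ca\|\phi\|$.

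The first estimate applies to each $W_k$. The second applies to each $Z_k$ after subtracting its expectation value in $\Omega$, because the local Fock state is the only local state with $Q=0$.

Since $W_1\Omega=-T\Omega$, the first estimate yields

$$
e^{\pm W}\Omega=\Omega\mp\varepsilon\sqrt g\,|e\rangle+O(q^2\zeta^2).
$$

The transformed Hamiltonian $UQ+\sum_k\varepsilon^{k-1}Z_k$ conserves $Q$ and has $\Omega$ as an eigenvector, with some eigenvalue $E_0$. By the second estimate, on $Q=1$ it equals $E_0+U-\mathcal PT+O(\varepsilon q^2)$. Dropping the last term costs $O(\zeta\varepsilon q^2t)=O(q^2\zeta^2)$.

Finally, $e^{-W}$ changes the evolved pair component by $O(q\zeta^2)$. Collecting these errors,

$$
e^{iE_0t}\psi_q(t)=\psi^0+\chi,\qquad\|\chi\|\le C\lambda^4\zeta^2 ,\tag{A7}
$$

with $\psi^0$ given by Eq. (2). By (A2), the part of $\chi$ with $Q>\lambda^3$ has norm $O(e^{-c\lambda^2})$. All observables below are polynomially bounded in $1/\varepsilon$, so we may discard this part.

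### 4. Observables

By translation invariance, $C_d=\langle O_d\rangle$ with $O_d=V^{-1}\sum_x\delta n_x\delta n_{x+d}$. These operators are diagonal, annihilate $\Omega$, and obey $\sum_d|O_d|\le4Q^2/V$. On the pair state $|x+d',x\rangle$, the eigenvalue of $O_d$ is $-(\delta_{d',d}+\delta_{d',-d})/V$. Consequently,

$$
\langle\psi^0,O_d\psi^0\rangle=-2g\varepsilon^2|A_d|^2,\qquad\|O_d\psi^0\|\le C\varepsilon|A_d|/\sqrt V .
$$

By (A7), the cross term with $\chi$ is at most $C\varepsilon^2\lambda^4\zeta|A_d|$. The bound on $\sum_d|O_d|$, used on $Q=1$, shows that its sum over $d$ is at most $C\varepsilon^2\lambda^4\zeta$. For the quadratic term,

$$
\sum_d|\langle\chi,O_d\chi\rangle|\le4\lambda^6\|\chi\|^2/V\le C\varepsilon^2\lambda^{14}\zeta^2 .
$$

Since $\zeta\le C\eta\lambda^{-8}$, Eq. (10) follows.

For the parity, write $(-1)^{\delta n_x}=1-2o_x$, so that $S_d/4=\langle o_0o_d\rangle-\langle o_0\rangle^2$. The first term is treated like $C_d$, with the opposite sign on pair states. Since $\langle o_0\rangle\le2\langle Q\rangle/V\le C\varepsilon^2$, the second term summed over the small torus is $O(\varepsilon^2\zeta^2)$.

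For the one-body correlation, use $V^{-1}\sum_xa_x^\dagger a_{x+d}$. Its matrix elements between $\Omega$ and the pair component give $2g\varepsilon\operatorname{Re}A_d$. By (A1), all other terms are at most

$$
CV^{-1/2}\big(\zeta^2+\lambda^{3/2}\|\chi\|\big)\le C\varepsilon\eta .
$$

This completes the proof. ∎

## References

1. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).
2. P. Calabrese and J. Cardy, Phys. Rev. Lett. **96**, 136801 (2006).
3. A. M. Läuchli and C. Kollath, J. Stat. Mech. P05018 (2008).
4. M. Cheneau *et al.*, Nature **481**, 484 (2012).
5. P. Barmettler, D. Poletti, M. Cheneau and C. Kollath, Phys. Rev. A **85**, 053625 (2012); arXiv:1202.5558.
6. J. Despres, L. Villa and L. Sanchez-Palencia, Sci. Rep. **9**, 4135 (2019).
7. Ó. Dueñas and A. Rodríguez, arXiv:2603.04373.
8. S. D. Huber, E. Altman, H. P. Büchler and G. Blatter, Phys. Rev. B **75**, 085106 (2007).
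9. K. V. Krutitsky, P. Navez, F. Queisser and R. Schützhold, EPJ Quantum Technol. **1**, 12 (2014).
10. G. Carleo, F. Becca, L. Sanchez-Palencia, S. Sorella and M. Fabrizio, Phys. Rev. A **89**, 031602(R) (2014).
11. A. Mokhtari-Jazi, M. R. C. Fitzpatrick and M. P. Kennett, Phys. Rev. A **103**, 023334 (2021).
12. Y. Takasu *et al.*, Sci. Adv. **6**, eaba9255 (2020).
13. R. Kaneko and I. Danshita, Commun. Phys. **5**, 65 (2022).
14. T. Kuwahara, T. V. Vu and K. Saito, Nat. Commun. **15**, 2520 (2024).
15. A. Elgart and M. Lemm, arXiv:2611.02263.
16. G. F. Koster and J. C. Slater, Phys. Rev. **95**, 1167 (1954).
17. H. Friedman, D. A. Kessler and E. Barkai, arXiv:1611.05676; F. Thiel, D. A. Kessler and E. Barkai, arXiv:1802.05504.
18. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chaps. 6 and 11; NIST Digital Library of Mathematical Functions, §§10.19–10.20.
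19. G. S. Joyce, Phil. Trans. R. Soc. A **273**, 583 (1973).
20. S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011).
21. J. Faupin, M. Lemm and I. M. Sigal, Phys. Rev. Lett. **128**, 150602 (2022).
22. B. Nachtergaele, H. Raz, B. Schlein and R. Sims, Commun. Math. Phys. **286**, 1073 (2009); B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).
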